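\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\texttt{data}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\title[Gradient bounds by truncation]{Gradient bounds by truncation for parabolic equations with $(p,q)$-growth and Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K20, 35K92, 35B65}
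\keywords{Gradient bounds, parabolic equations, $(p,q)$-growth, De Giorgi iteration}

\begin{document}

\begin{abstract}
We give a short proof of De Filippis' theorem on solutions with locally bounded gradient for parabolic equations with $(p,q)$-growth and Sobolev coefficients. It rests on one truncation of the vector field and one De Giorgi lemma for a linear equation.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
The subject of this paper is the problem
\begin{equation}\label{pb}
\begin{cases}
\ \partial_t u-\diver a(x,t,Du)=0 &\text{in } \Omega_T,\\
\ u=f &\text{on } \partial_{par}\Omega_T .
\end{cases}
\end{equation}
The vector field $a$ has ellipticity of order $p$ and growth of order $q\ge p$. Its derivative in $x$ is controlled by a function $\gamma\in L^d(\Omega_T)$, which may be unbounded. The equation can be degenerate or singular. We give a new proof of the following result of De Filippis \cite[Theorem 1]{DF}. The notation and the hypotheses are collected in Sections \ref{not} and \ref{ass}.

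\begin{theorem}\label{main}
Assume \eqref{reg}--\eqref{datum}. Then \eqref{pb} has a weak solution $u\in L^p(0,T;W^{1,p}(\Omega))$ with
\begin{equation}\label{m1}
Du\in L^\infty_{\loc}(\Omega_T,\R^n),\qquad V_{\mu,p}(Du)\in L^2_{\loc}(0,T;W^{1,2}_{\loc}(\Omega,\R^n)).
\end{equation}
This solution is locally $\frac12$-H\"older continuous in time, and in particular
\begin{equation}\label{m2}
u\in W^{\iota,2}_{\loc}(0,T;L^2_{\loc}(\Omega))\qquad\text{for every } \iota\in(0,\tfrac12).
\end{equation}
On every cylinder $Q_\rr\Subset\Omega_T$ it satisfies
\begin{equation}\label{m3}
\|H(Du)\|_{L^\infty(Q_{\rr/2})}\le \frac{c}{\rr^{\beta_1}}\left[1+\left(\fint_{Q_\rr}H(Du)^{\frac p2}\dy\right)^{\beta_2}\right],
\end{equation}
where $\beta_1=\frac{4(n+2)}{d\kappa}$ and $\beta_2=\frac{2\vartheta}{\kappa}$, with $\vartheta,\kappa$ as in \eqref{exp}. Here $c=c(\data)$ if $\rr\le1$, and $c=c(\data,T)$ otherwise.
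\end{theorem}

The distinction between small and large radii is implicit in \cite{DF} and cannot be avoided, see Remark \ref{reading}. A model case is the double phase equation
\[
\partial_tu-\diver\big(|Du|^{p-2}Du+\alpha(x,t)|Du|^{q-2}Du\big)=0,\qquad 0\le\alpha\in L^\infty(\Omega_T),\quad |D\alpha|\in L^d(\Omega_T).
\]

The regularity theory under $(p,q)$-growth goes back to Marcellini \cite{M1,M2}. Gradient bounds for parabolic equations with coefficients Lipschitz in $x$ were proved by B\"ogelein, Duzaar and Marcellini \cite{BDM} for $p\ge2$, and by Singer \cite{Si} for $p<2$. Recent results for systems are in \cite{Oh,St}. These works use Moser's iteration, and so does the proof of Theorem \ref{main} in \cite{DF}. That proof needs two successive approximations. The first one produces solutions with enough integrability to start the iteration, and the second one uses them to reach \eqref{pb}. Each limit is taken by means of fractional estimates in space and time.

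We use a single approximation. The field $a$ is cut off where $|z|$ exceeds a large number $k$, and is replaced there by a linear field. The resulting equation is uniformly parabolic with quadratic growth. Each directional derivative of its solution $v$ solves a linear equation, whose coefficients are controlled by powers of
\[
\ell\approx\min\{|Dv|,k\}
\]
when the gradient is large. De Giorgi's argument for this linear equation gives, for large $N\le k$,
\[
\ell\le 2N\ \text{ in a cylinder}\quad\Longrightarrow\quad \ell\le N\ \text{ in a slightly smaller cylinder}.
\]
The bound $\ell\le k$ holds by definition. We can therefore start at the level $k$ and halve repeatedly, until we reach a level that depends only on the energy and the cylinder.

One lemma thus gives both the boundedness of $Dv$ and the estimate \eqref{m3}. There is no preliminary higher integrability, no interpolation and no fractional estimate, and compactness comes from the Arzel\`a--Ascoli theorem. The gradient bound has the same proof for $p\ge2$ and $p<2$, and for all $n\ge2$. No gradient regularity result for nonlinear equations is quoted. Since we work with one derivative at a time, the proof is restricted to scalar equations, which is the setting of Theorem \ref{main}.

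The ingredients have precedents. The differentiated equation is uniformly parabolic, after rescaling, where the gradient is comparable to its supremum. This is a basic idea of the DiBenedetto--Friedman theory \cite[Chapter IX]{DB}. It is used for gradient bounds by Kuusi and Mingione \cite{KM}, Baroni and Lindfors \cite{BL}, and Antonini \cite{An}. De Giorgi iterations with constants depending on the supremum of the gradient appear in the nonuniformly elliptic theory of Beck and Mingione \cite{BM}. Modifying a monotone field outside a large ball is also a known device, see Lacombe and Lamy \cite{LL} and, for radial fields, Oh \cite{Oh}. The mollification in the gradient variable is the one used in \cite{DF}. Our contribution is to let the truncation level take the place of an a priori gradient bound, and to descend from it.

\subsubsection*{Organization of the paper}
Section \ref{pre} fixes the setting and records three standard lemmas. In Section \ref{app} we construct the approximating solutions. In Section \ref{grad} we bound their gradients and prove Theorem \ref{main}.

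\section{Preliminaries}\label{pre}

\subsection{Notation}\label{not}
Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded open set of class $C^1$, and $\Omega_t:=\Omega\times(0,t)$ for $0<t\le T$. Points of $\R^{n+1}$ are written $y=(x,t)$, and $D$ is the gradient in $x$. We put $Q_\rr:=B_\rr(x_0)\times(t_0-\rr^2,t_0)$. Cylinders that occur together have the same vertex $(x_0,t_0)$. For $\mu\ge0$ we set
\[
H(z):=\mu^2+|z|^2,\qquad V_{\mu,p}(z):=(\mu^2+|z|^2)^{\frac{p-2}{4}}z,\qquad V_{\mu,p}(0):=0.
\]
The letter $c$ stands for positive constants that depend only on
\[
\data:=\big(n,\nu,L,p,q,d,\|\gamma\|_{L^d(\Omega_T)}\big),
\]
and $X\approx Y$ means $c^{-1}Y\le X\le cY$.

A \emph{cut-off function} for a cylinder is a smooth function $\eta$ with values in $[0,1]$ that vanishes near the lateral boundary and the bottom. For $R<R'$ there is a cut-off function for $Q_{R'}$ with $\eta=1$ on $Q_R$ and $|D\eta|^2+|\partial_t\eta|\le c(R'-R)^{-2}$.

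\subsection{Main assumptions}\label{ass}
The field $a\colon\Omega_T\times\R^n\to\R^n$ is measurable in $t$, differentiable in $x$, and
\begin{equation}\label{reg}
a(x,t,\cdot)\in C(\R^n,\R^n)\cap C^1(\R^n\setminus\{0\},\R^n).
\end{equation}
There are $\mu\in[0,1]$ and $\nu,L>0$ such that, for $(x,t)\in\Omega_T$, $z\ne0$ and $\xi\in\R^n$,
\begin{equation}\label{str}
\begin{cases}
\ |a(x,t,z)|+H(z)^{\frac12}|\partial_za(x,t,z)|\le L\big[H(z)^{\frac{p-1}2}+H(z)^{\frac{q-1}2}\big],\\
\ \partial_za(x,t,z)\xi\cdot\xi\ge\nu H(z)^{\frac{p-2}2}|\xi|^2,\\
\ |\partial_xa(x,t,z)|\le\gamma(x,t)\big[H(z)^{\frac{p-1}2}+H(z)^{\frac{q-1}2}\big].
\end{cases}
\end{equation}
The exponents and the function $\gamma$ satisfy
\begin{equation}\label{pq}
\frac{2nd}{(n+2)(d-2)}<p\le q<p+\frac2{n+2}-\frac pd,
\end{equation}
\begin{equation}\label{gam}
\gamma\in L^d(\Omega_T),\qquad d>\max\Big\{\frac p2,1\Big\}(n+2).
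\end{equation}
In particular $p>1$. With $r:=p'(q-1)\ge p$, the datum satisfies
\begin{equation}\label{datum}
f\in C(\R;L^2_{\loc}(\R^n))\cap L^r_{\loc}(\R;W^{1,r}_{\loc}(\R^n)),\qquad \partial_tf\in L^{p'}_{\loc}(\R;W^{-1,p'}_{\loc}(\R^n)).
\end{equation}

\begin{definition}\label{sol}
A weak solution of \eqref{pb} is a function $u\in f+L^p(0,T;W^{1,p}_0(\Omega))$ such that
\begin{equation}\label{weak}
\int_{\Omega_T}\big[u\,\partial_t\varphi-a(x,t,Du)\cdot D\varphi\big]\dy=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega_T)
\end{equation}
and
\begin{equation}\label{init}
\lim_{\delta\to0}\frac1\delta\int_{\Omega_\delta}|u(x,t)-f(x,0)|^2\dy=0 .
\end{equation}
\end{definition}

We shall use the exponents
\begin{equation}\label{exp}
b:=\max\{2q-p,2\},\qquad \vartheta:=\frac2{n+2}-\frac2d,\qquad \kappa:=p-\frac{2p}d+\frac4{n+2}-b .
\end{equation}
By \eqref{gam} we have $\vartheta>0$. The two strict inequalities in \eqref{pq} say exactly that $\kappa>0$.

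\begin{remark}\label{reading}
Two points in the statement of \cite[Theorem 1]{DF} need a comment. First, the space containing $\partial_tf(\cdot,t)$ is printed there as $W^{-1,p}$. The space used in the estimates of \cite{DF} is $W^{-1,p'}=(W^{1,p}_0)^*$, as in \eqref{datum}. Second, the Caccioppoli inequality of \cite{DF} is derived for $\rr\le1$. For larger radii the constant in \eqref{m3} must depend on the size of $\Omega_T$. Indeed, for the heat equation with $f=x_1$ the solution is $u=x_1$, and with a fixed constant the right-hand side of \eqref{m3} would tend to zero as $\rr\to\infty$.
\end{remark}

\subsection{Auxiliary results}
We first rewrite two of the hypotheses. Fix a unit vector $e$ and $h>0$, and put $\gamma_h(x,t):=\int_0^1\gamma(x+she,t)\dd s$. Then $\gamma_h\to\gamma$ in $L^d_{\loc}(\Omega_T)$ as $h\to0$. An everywhere differentiable function of one variable with integrable derivative is the integral of that derivative \cite[Theorem 7.21]{Ru}. Hence, for a.e.\ $(x,t)$ with $\operatorname{dist}(x,\partial\Omega)>h$ and for all $z$,
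\begin{equation}\label{incr}
|a(x+he,t,z)-a(x,t,z)|\le h\,\gamma_h(x,t)\big[H(z)^{\frac{p-1}2}+H(z)^{\frac{q-1}2}\big].
\end{equation}
We use the third line of \eqref{str} only through \eqref{incr}. Weak differentiability in $x$ would therefore be enough.

Next, let $B\times I$ be an open bounded cylinder containing $\overline{\Omega_T}$. By \eqref{datum}, $\partial_tf$ is a bounded functional on $L^p(I;W^{1,p}_0(B))$. The map $\varphi\mapsto D\varphi$ identifies this space with a subspace of $L^p(B\times I,\R^n)$. So the Hahn--Banach theorem gives
\begin{equation}\label{G}
\partial_tf=\diver G\quad\text{in }B\times I,\qquad G\in L^{p'}(B\times I,\R^n).
\end{equation}

The first lemma is the Hilbert space case of the existence theorem for monotone evolution equations \cite[Theorem 30.A]{Ze}.

\begin{lemma}\label{exist}
Let $\mathcal A\colon\Omega_T\times\R^n\to\R^n$ be measurable in $y$, with $\mathcal A(\cdot,0)\in L^2(\Omega_T,\R^n)$. Suppose that $\mathcal A$ is Lipschitz and strongly monotone in $z$, uniformly in $y$. Then there is $v\in C([0,T];L^2(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega))$ with $\partial_tv=\diver\mathcal A(y,Dv)$ and $v(\cdot,0)=0$. It satisfies
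\[
\frac12\int_\Omega v(x,t)^2\dx+\int_{\Omega_t}\mathcal A(y,Dv)\cdot Dv\dy=0\qquad\text{for all }t\in(0,T].
\]
\end{lemma}

The second is the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DB}.

\begin{lemma}\label{sob}
Let $Q=B\times I$ be a cylinder and $\varphi\in L^\infty(I;L^2(B))\cap L^2(I;W^{1,2}_0(B))$. Then
\[
\int_Q|\varphi|^{\frac{2(n+2)}n}\dy\le c(n)\Big(\esssup_{t\in I}\int_B\varphi^2\dx\Big)^{\frac2n}\int_Q|D\varphi|^2\dy .
\]
\end{lemma}

The third is the Caccioppoli inequality for linear equations.

\begin{lemma}\label{cacc}
Let $Q=B\times I$ be a cylinder and let $w\in L^2(I;W^{1,2}(B))$ solve $\partial_tw=\diver(ADw+F)$ weakly, with $F\in L^2(Q,\R^n)$. Suppose that $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\Lambda$, where $\lambda,\Lambda$ are measurable functions bounded away from $0$ and $\infty$. Let $m\in\R$, $v:=(w-m)_+$, and let $\eta$ be a cut-off function for $Q$. Then, with an absolute constant $c$,
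\begin{multline*}
\esssup_{t\in I}\int_B(\eta v)^2\dx+\int_Q\lambda|D(\eta v)|^2\dy\\
\le c\int_{Q\cap\{w>m\}}\left[\Big(|\partial_t\eta|+\frac{\Lambda^2}\lambda|D\eta|^2\Big)v^2+\frac{|F|^2}\lambda\right]\dy .
\end{multline*}
The same inequality holds with $v=w$ and the last integral taken over $Q$.
\end{lemma}

\begin{proof}
Test the equation with $\eta^2v$, using Steklov averages in time. For a.e.\ $\tau\in I$ this gives
\begin{multline*}
\frac12\int_B(\eta v)^2(x,\tau)\dx+\int\lambda\eta^2|Dv|^2\dy\\
\le\int\Big[|\partial_t\eta|v^2+2\Lambda\eta v|Dv||D\eta|+|F|\big(\eta|Dv|+2v|D\eta|\big)\Big]\dy,
\end{multline*}
where the space-time integrals are over $Q\cap\{w>m,\ t<\tau\}$. Young's inequality and $\lambda\le\Lambda^2/\lambda$ give the first claim. For the second, apply the first to $w$ and $-w$ with $m=0$, and add.
\end{proof}

\section{Uniformly parabolic approximations}\label{app}
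Let $f_j$ and $G_j$ be the mollifications in $\R^{n+1}$, at scale $1/j$, of $f$ and of the field $G$ in \eqref{G}. We only consider large $j$. Then $f_j,G_j$ are smooth and $\partial_tf_j=\diver G_j$ near $\overline{\Omega_T}$. Moreover $G_j\to G$ in $L^{p'}(\Omega_T,\R^n)$, and $f_j\to f$ in $C([0,T];L^2(\Omega))$ and in $L^r(0,T;W^{1,r}(\Omega))$. Define
\[
g_j:=1+|Df_j|^{\frac{q-1}{p-1}}+|G_j|^{\frac1{p-1}},\qquad k_j:=j\sup_{\Omega_T}g_j\ge j,\qquad \mu_j:=\mu+\frac1{k_j}\le2,
\]
and the truncated length
\[
\ell_j(z):=\min\{\mu_j+|z|,\,k_j\}.
\]

\begin{proposition}\label{approx}
For all large $j$ there are a vector field $a_j$ and a weak solution
\[
u_j\in C([0,T];L^2(\Omega))\cap\big(f_j+L^2(0,T;W^{1,2}_0(\Omega))\big)
\]
of $\partial_tu_j=\diver a_j(y,Du_j)$ in $\Omega_T$ with the following properties.
\begin{enumerate}
\item[(i)] We have $|a_j(y,z)|\le c(1+|z|)^{q-1}$ for $|z|\le k_j$. For each $y$, $a_j(y,\cdot)\to a(y,\cdot)$ locally uniformly.
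\item[(ii)] For every $t\in(0,T]$,
\begin{equation}\label{energy}
\int_\Omega|u_j-f_j|^2(x,t)\dx+\int_{\Omega_t}\ell_j(Du_j)^{p-2}|Du_j|^2\dy\le c\int_{\Omega_t}\big(1+|Df_j|^r+|G_j|^{p'}\big)\dy .
\end{equation}
\item[(iii)] For every unit vector $e$, the function $w:=Du_j\cdot e$ belongs to $L^2_{\loc}(0,T;W^{1,2}_{\loc}(\Omega))$ and solves $\partial_tw=\diver(ADw+F)$, where, with $\ell:=\ell_j(Du_j)$,
\begin{equation}\label{coef}
A\xi\cdot\xi\ge c^{-1}\ell^{p-2}|\xi|^2,\qquad |A|\le c(\ell^{p-2}+\ell^{q-2}),\qquad |F|\le c\gamma(\ell^{p-1}+\ell^{q-1}).
\end{equation}
\end{enumerate}
\end{proposition}

The proof takes three steps. In all of them we write $k=k_j$.

\subsubsection*{Step 1: The truncated vector field}
Let $\phi\ge0$ be a standard mollifier supported in the unit ball of $\R^n$, and set
\[
\bar a(y,z):=\int a(y,z-\zeta/k)\,\phi(\zeta)\dd\zeta .
\]
For $s\in\{p-2,q-2,p-1,q-1\}$ we have
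\begin{equation}\label{moll}
\int(\mu+|z-\zeta/k|)^s\phi(\zeta)\dd\zeta\approx(\mu_j+|z|)^s .
\end{equation}
If $\mu+|z|\ge2/k$, this holds because $\mu+|z-\zeta/k|\approx\mu_j+|z|$ for $|\zeta|\le1$. Otherwise $k(\mu_j+|z|)\in[1,3]$, and $k^s$ times the left-hand side lies between $3^s$ and $\int|kz-\zeta|^s\phi(\zeta)\dd\zeta$. The last integral is comparable to $1$, since $s>-1$ and $|kz|<2$.

By \eqref{reg} and \eqref{str}, $a(y,\cdot)\in W^{1,1}_{\loc}(\R^n,\R^n)$, so $\partial_z$ commutes with the mollification. By \eqref{moll}, the field $\bar a$ satisfies \eqref{incr} and the first two lines of \eqref{str}, up to constants, with $\mu_j+|z|$ in place of $H(z)^{1/2}$.

Take a smooth nondecreasing $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a constant $c_*$ to be fixed, define
\begin{equation}\label{trunc}
a_j(y,z):=\Big[1-\chi\Big(\frac{|z|}{2k}\Big)\Big]\bar a(y,z)+(c_*+1)\,k^{q-2}\chi\Big(\frac{|z|}k\Big)z .
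\end{equation}
This field is smooth in $z$ and equals $\bar a$ for $|z|\le k$, which gives (i). We claim that, with $\ell=\ell_j(z)$,
\begin{equation}\label{strj}
\begin{cases}
\ \partial_za_j(y,z)\xi\cdot\xi\ge c^{-1}\ell^{p-2}|\xi|^2,\qquad |\partial_za_j(y,z)|\le c(\ell^{p-2}+\ell^{q-2}),\\
\ |a_j(x+he,t,z)-a_j(x,t,z)|\le ch\,\gamma_h(x,t)(\ell^{p-1}+\ell^{q-1}).
\end{cases}
\end{equation}

The first term in \eqref{trunc} is supported in $\{|z|\le4k\}$, where $\mu_j+|z|\approx\ell$. Its Jacobian is $[1-\chi(|z|/2k)]\partial_z\bar a$ plus an error supported in $\{2k\le|z|\le4k\}$. The error has norm at most $ck^{-1}|\bar a|\le c_*k^{q-2}$, and this fixes $c_*$.

The second term does not depend on $y$ and is supported in $\{|z|\ge k\}$, where $\ell=k$. Its Jacobian is
\[
(c_*+1)k^{q-2}\Big[\chi\Big(\frac{|z|}k\Big)\mathrm{Id}+\frac{|z|}k\chi'\Big(\frac{|z|}k\Big)\frac{z\otimes z}{|z|^2}\Big].
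\]
This matrix is nonnegative, has norm at most $ck^{q-2}$, and equals $(c_*+1)k^{q-2}\mathrm{Id}$ for $|z|\ge2k$.

The two upper bounds in \eqref{strj} follow. For $|z|\le2k$ the lower bound comes from $\bar a$. For $|z|\ge2k$ we have $\partial_za_j\xi\cdot\xi\ge k^{q-2}|\xi|^2\ge\ell^{p-2}|\xi|^2$. This proves the claim.

\subsubsection*{Step 2: Existence and energy bound}
Since $1/k\le\ell_j\le k$, the field $\mathcal A(y,z):=a_j(y,Df_j(y)+z)-G_j(y)$ satisfies the hypotheses of Lemma \ref{exist}. Let $v$ be the function given by that lemma, and put $u_j:=f_j+v$. As $\partial_tf_j=\diver G_j$, the function $u_j$ solves the required equation, and
\[
\frac12\int_\Omega|u_j-f_j|^2(x,t)\dx+\int_{\Omega_t}\big[a_j(y,Du_j)-G_j\big]\cdot(Du_j-Df_j)\dy=0 .
\]
We have $g_j^p\le c(1+|Df_j|^r+|G_j|^{p'})$. So (ii) follows once we show that, for large $j$ and all $z$,
\begin{equation}\label{coer}
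\big[a_j(y,z)-G_j\big]\cdot(z-Df_j)\ge c^{-1}\ell_j(z)^{p-2}|z|^2-cg_j^p .
\end{equation}

Fix $y$ and write $\xi=Df_j(y)$, $g=g_j(y)$ and $\ell=\ell_j(z)$. Let $K\ge2$ be a constant to be chosen, and let $j\ge K$, so that $Kg\le k$. Since $|\xi|\le g\le k$, property (i) gives $|a_j(y,\xi)-G_j|\le cg^{p-1}$. The left-hand side of \eqref{coer} is therefore at least
\[
P-cg^{p-1}(|z|+g),\qquad\text{where } P:=[a_j(y,z)-a_j(y,\xi)]\cdot(z-\xi)\ge0 .
\]

Suppose that $|z|>Kg$. Then $|z-\xi|\ge|z|/2$. For $s\in[\frac23,1]$ the point $sz+(1-s)\xi$ has norm between $|z|/2$ and $|z|$. Integrating the lower bound in \eqref{strj} along the segment from $\xi$ to $z$, we get $P\ge c^{-1}\ell^{p-2}|z|^2$. Also $Kg\le\ell\le2|z|$, so
\[
g^{p-1}(|z|+g)\le2K^{1-p}\ell^{p-1}|z|\le4K^{1-p}\ell^{p-2}|z|^2 .
\]
Since $p>1$, a large $K=K(\data)$ gives \eqref{coer} in this case.

If instead $|z|\le Kg$, then $|z|\le\ell\le(K+2)g$. Both $\ell^{p-2}|z|^2$ and $g^{p-1}(|z|+g)$ are then at most $cg^p$, and \eqref{coer} holds again.

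\subsubsection*{Step 3: The differentiated equation}
Here $j$ is fixed. The difference quotient $w_h:=h^{-1}[u_j(x+he,t)-u_j(x,t)]$ locally solves $\partial_tw_h=\diver(A_hDw_h+F_h)$. Writing $z_h:=Du_j(x+he,t)$, the coefficients are
\[
A_h:=\int_0^1\partial_za_j\big(x,t,sz_h+(1-s)Du_j\big)\dd s,\qquad
F_h:=\frac{a_j(x+he,t,z_h)-a_j(x,t,z_h)}h .
\]
By \eqref{strj}, the matrices $A_h$ are bounded and elliptic uniformly in $h$, and
\[
|F_h|\le c\gamma_h\big[\ell_j(z_h)^{p-1}+\ell_j(z_h)^{q-1}\big].
\]
The function $\ell_j$ is bounded and continuous. So, as $h\to0$, this majorant converges in $L^2_{\loc}$ to $c\gamma(\ell^{p-1}+\ell^{q-1})$, where $\ell=\ell_j(Du_j)$. Moreover $w_h\to w$ in $L^2_{\loc}$. Lemma \ref{cacc} now bounds $Dw_h$ in $L^2_{\loc}$. Hence $Dw\in L^2_{\loc}$ and $Dw_h\rightharpoonup Dw$.

Along a sequence $h\to0$ we have $z_h\to Du_j$ a.e., and thus $A_h\to A:=\partial_za_j(y,Du_j)$ boundedly and a.e. We may also assume that $F_h\rightharpoonup F$ in $L^2_{\loc}$, and then $|F|$ is at most the limit of the majorants. Passing to the limit in the equation for $w_h$ gives (iii), and Proposition \ref{approx} is proved. \qed

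\section{Gradient bounds}\label{grad}

\subsection{Uniform $L^\infty$-estimates}
In this subsection we fix $j$ and a cylinder $Q_\rr\Subset\Omega_T$, and we write
\[
\ell:=\ell_j(Du_j),\qquad E_j:=\int_{Q_\rr}\ell^{p-2}|Du_j|^2\dy,\qquad \rr_*:=\min\{\rr,1\}.
\]

\begin{proposition}\label{bound}
There is $c_2=c_2(\data)$ with the following property. If
\[
M_j:=4+c_2\big(\rr_*^{-2}E_j^{\vartheta}\big)^{\frac1\kappa}\le k_j,
\]
then $|Du_j|\le M_j$ a.e.\ in $Q_{\rr/2}$.
\end{proposition}

We obtain it by repeated use of the next lemma, which does not assume that $Du_j$ is bounded.

\begin{lemma}\label{halve}
There is $c_0=c_0(\data)>0$ with the following property. Let $0<R<R+\delta\le\rr$ with $\delta\le1$, and let $4\le N\le k_j$. Suppose that
\[
\ell\le2N\ \text{ a.e.\ in }Q_{R+\delta}\qquad\text{and}\qquad E_j^\vartheta\le c_0\,\delta^2N^\kappa .
\]
Then $|Du_j|\le N/2$, and hence $\ell\le N$, a.e.\ in $Q_R$.
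\end{lemma}

\begin{proof}
Fix a unit vector $e$, and let $w,A,F$ be as in Proposition \ref{approx}(iii). Let $\lambda$ and $\Lambda$ be the bounds for $A$ in \eqref{coef}. Since $N\le k_j$, on the set $Q_{R+\delta}\cap\{w>N/4\}$ we have $N/4\le\ell\le2N$. On this set, therefore,
\begin{equation}\label{frozen}
\lambda\approx N^{p-2},\qquad 1+\frac{\Lambda^2}\lambda\le cN^{b-2},\qquad \frac{|F|^2}\lambda\le c\gamma^2N^b .
\end{equation}
For $i\ge0$ put
\[
m_i:=\frac N2-\frac N{2^{i+2}},\qquad Q^i:=Q_{R+2^{-i}\delta},\qquad Y_i:=\frac1{N^2}\int_{Q^i}(w-m_i)_+^2\dy .
\]
The sequence $Y_i$ is nonincreasing. Since $\ell\approx N$ where $w>m_0=N/4$, we have $Y_0\le cN^{-p}E_j$. Set
\[
\sigma:=b-\frac{np+4}{n+2}=p\vartheta-\kappa .
\]
The fraction is a convex combination of $p$ and $2$, and $b\ge\max\{p,2\}$. So $\sigma\ge0$, and
\begin{equation}\label{small}
Y_0^\vartheta\le\delta^{-2}N^\sigma Y_0^\vartheta\le c\,\delta^{-2}N^{-\kappa}E_j^\vartheta\le c\,c_0 .
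\end{equation}
In particular, if $c_0$ is small, then $Y_i\le1$ for all $i$.

Let $v:=(w-m_{i+1})_+$ and $S:=Q^i\cap\{w>m_{i+1}\}$. Chebyshev's inequality gives $|S|\le4^{i+3}Y_i$. Let $\eta$ be a cut-off function for $Q^i$ with $\eta=1$ on $Q^{i+1}$ and $|D\eta|^2+|\partial_t\eta|\le c4^i\delta^{-2}$. By Lemma \ref{cacc}, \eqref{frozen} and H\"older's inequality,
\begin{align*}
\esssup_t\int(\eta v)^2\dx+N^{p-2}\int_{Q^i}|D(\eta v)|^2\dy
&\le cN^b\Big(4^i\delta^{-2}Y_i+\|\gamma\|_{L^d(\Omega_T)}^2|S|^{1-\frac2d}\Big)\\
&\le c\,4^i\delta^{-2}N^bY_i^{1-\frac2d}.
\end{align*}
H\"older's inequality and Lemma \ref{sob} then give
\[
N^2Y_{i+1}\le|S|^{\frac2{n+2}}\Big(\int_{Q^i}(\eta v)^{\frac{2(n+2)}n}\dy\Big)^{\frac n{n+2}}
\le c\,|S|^{\frac2{n+2}}N^{\frac{(2-p)n}{n+2}}\,4^i\delta^{-2}N^bY_i^{1-\frac2d}.
\]
Inserting the bound for $|S|$, we find $c_1=c_1(\data)$ such that
\[
Y_{i+1}\le c_116^i\delta^{-2}N^\sigma Y_i^{1+\vartheta}.
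\]
By \eqref{small} we can fix $c_0$ so small that $c_1\delta^{-2}N^\sigma Y_0^\vartheta\le16^{-1/\vartheta}$. By induction, $Y_i\le16^{-i/\vartheta}Y_0$ for all $i$. Thus $w\le N/2$ a.e.\ in $Q_R$.

Letting $e$ run through a countable dense subset of the unit sphere, we get $|Du_j|\le N/2$ a.e.\ in $Q_R$. Finally, $\ell\le2+N/2\le N$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
With $\theta:=2^{-\kappa/2}<1$, define for $i\ge0$
\[
N_i:=2^iM_j,\qquad R_i:=\frac\rr2+\frac{\rr_*}2(1-\theta^i),\qquad \delta_i:=R_{i+1}-R_i=\frac{\rr_*}2(1-\theta)\theta^i .
\]
Then $\rr/2=R_0<R_1<\dots<\rr$ and $\delta_i\le1$. The product $\delta_i^2N_i^\kappa$ does not depend on $i$, and
\[
c_0\delta_i^2N_i^\kappa=\tfrac14c_0(1-\theta)^2\rr_*^2M_j^\kappa\ge\tfrac14c_0(1-\theta)^2c_2^\kappa E_j^\vartheta=E_j^\vartheta
\]
for a suitable choice of $c_2=c_2(\data)$.

Since $M_j\le k_j$, there is $i_*\ge0$ with $N_{i_*}\le k_j<N_{i_*+1}$. By the definition of $\ell_j$, the bound $\ell\le N_{i_*+1}$ holds everywhere. For $i=i_*,i_*-1,\dots,0$ in turn, Lemma \ref{halve} shows that
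\[
\ell\le N_{i+1}\ \text{ in }Q_{R_{i+1}}\quad\Longrightarrow\quad \ell\le N_i\ \text{ and }\ |Du_j|\le N_i/2\ \text{ in }Q_{R_i}.
\]
The case $i=0$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{energy}, for each cylinder $Q_\rr\Subset\Omega_T$ the numbers $M_j$ are bounded, while $k_j\to\infty$. So Proposition \ref{bound} applies for all large $j$. By a covering argument and Proposition \ref{approx}(i), for every $U\Subset\Omega_T$ there is a constant $C$ such that, for all large $j$,
\begin{equation}\label{lip}
|Du_j|+|a_j(y,Du_j)|\le C\quad\text{and}\quad\ell_j(Du_j)=\mu_j+|Du_j|\qquad\text{a.e.\ in }U .
\end{equation}
From now on $C$ may depend on the compact set under consideration and on $f$, but not on $j$. We pass to subsequences without relabelling.

\subsubsection*{Step 1: Uniform convergence}
Since $u_j\in C([0,T];L^2(\Omega))$, the local Lipschitz bound in $x$ given by \eqref{lip} holds at every time. Let $u_j^\varepsilon$ be the mollification of $u_j$ in $x$ at a small scale $\varepsilon$. By \eqref{lip} and the equation, we have locally
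\[
|u_j-u_j^\varepsilon|\le C\varepsilon,\qquad |\partial_tu_j^\varepsilon|\le C/\varepsilon .
\]
Choosing $\varepsilon=|t_1-t_2|^{1/2}$, we obtain locally
\begin{equation}\label{hold}
|u_j(x_1,t_1)-u_j(x_2,t_2)|\le C\big(|x_1-x_2|+|t_1-t_2|^{\frac12}\big).
\end{equation}
By \eqref{energy}, the $u_j$ are also bounded in $L^2(\Omega_T)$. The Arzel\`a--Ascoli theorem and a diagonal argument give $u_j\to u$ locally uniformly in $\Omega_T$. By \eqref{lip}, $Du\in L^\infty_{\loc}$ and $Du_j\rightharpoonup Du$ in $L^2_{\loc}$. The limit satisfies \eqref{hold}. This implies \eqref{m2}, because $|t_1-t_2|^{-2\iota}$ is locally integrable for $\iota<\frac12$.

\subsubsection*{Step 2: Convergence of the gradients}
Let $w$ be a partial derivative of $u_j$, and put $\ell=\ell_j(Du_j)$. Let $\lambda,\Lambda$ again be the bounds for $A$ in \eqref{coef}. By \eqref{lip}, we have $|w|\le\ell\le C$ locally. Therefore
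\[
\Big(1+\frac{\Lambda^2}\lambda\Big)w^2+\frac{|F|^2}\lambda\le c\,\ell^2+c(1+\gamma^2)(\ell^p+\ell^{2q-p})\le C(1+\gamma^2).
\]
Lemma \ref{cacc} bounds $(\mu_j+|Du_j|)^{p-2}|D^2u_j|^2$ in $L^1_{\loc}(\Omega_T)$. By the chain rule,
\begin{equation}\label{V}
V_j:=V_{\mu_j,p}(Du_j)\quad\text{is bounded in }L^2_{\loc}(0,T;W^{1,2}_{\loc}(\Omega,\R^n)).
\end{equation}
Hence, for $0\le\eta\in C_c^\infty(\Omega_T)$,
\[
\int_{\Omega_T}\eta\,V_j\cdot(Du_j-Du)\dy=-\int_{\Omega_T}(u_j-u)\diver(\eta V_j)\dy\to0 .
\]
Now $V_{\mu_j,p}\to V_{\mu,p}$ uniformly on bounded sets, and $Du_j\rightharpoonup Du$. It follows that
\[
\int_{\Omega_T}\eta\,\big[V_{\mu,p}(Du_j)-V_{\mu,p}(Du)\big]\cdot(Du_j-Du)\dy\to0 .
\]
The map $V_{\mu,p}$ is continuous and strictly monotone, being a positive multiple of the gradient of the strictly convex function $H^{(p+2)/4}$. Since the $Du_j$ are locally bounded, a subsequence satisfies $Du_j\to Du$ a.e.\ in $\Omega_T$.

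Then $V_j\to V_{\mu,p}(Du)$ in $L^2_{\loc}$, and \eqref{V} completes the proof of \eqref{m1}. By Proposition \ref{approx}(i), $a_j(y,Du_j)\to a(y,Du)$ a.e. So \eqref{weak} follows from \eqref{lip} and dominated convergence.

\subsubsection*{Step 3: The estimate}
Let $Q_\rr\Subset\Omega_T$. By \eqref{lip} and dominated convergence,
\[
\limsup_{j\to\infty}E_j\le\int_{Q_\rr}(\mu+|Du|)^p\dy\le c\int_{Q_\rr}H(Du)^{\frac p2}\dy .
\]
Letting $j\to\infty$ in Proposition \ref{bound}, we get
\[
\|H(Du)\|_{L^\infty(Q_{\rr/2})}\le c+c\,\rr_*^{-\frac4\kappa}\Big(\int_{Q_\rr}H(Du)^{\frac p2}\dy\Big)^{\frac{2\vartheta}\kappa}.
\]
Since $|Q_\rr|=c\rr^{n+2}$ and $4-2(n+2)\vartheta=4(n+2)/d$, this gives \eqref{m3} for $\rr\le1$. For $\rr>1$ it gives \eqref{m3} with $c=c(\data,T)$, because $\rr^2<T$.

\subsubsection*{Step 4: Boundary and initial values}
Let $s:=\min\{p,2\}$. For $|z|\ge1$ we have $\ell_j(z)\approx\min\{|z|,k_j\}$. Hence, for all $z$,
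\[
|z|^s+\min\{|z|,k_j\}^p\le c\big(1+\ell_j(z)^{p-2}|z|^2\big).
\]
By \eqref{energy}, $u_j-f_j$ is therefore bounded in $L^s(0,T;W^{1,s}_0(\Omega))$, and $u-f$ belongs to this space. By \eqref{energy} and Fatou's lemma, $Du\in L^p(\Omega_T,\R^n)$.

For a.e.\ $t$, the extension of $(u-f)(\cdot,t)$ by zero thus has compact support and a gradient in $L^p(\R^n)$, so it lies in $W^{1,p}(\R^n)$. As $\Omega$ is of class $C^1$, this means that $(u-f)(\cdot,t)\in W^{1,p}_0(\Omega)$ \cite[Proposition 9.18]{Br}. By Poincar\'e's inequality, $u\in f+L^p(0,T;W^{1,p}_0(\Omega))$.

Finally, \eqref{energy} and Fatou's lemma give, for every $t\in(0,T)$,
\[
\int_\Omega|u-f|^2(x,t)\dx\le c\int_{\Omega_t}\big(1+|Df|^r+|G|^{p'}\big)\dy .
\]
The right-hand side tends to zero as $t\to0$. Since $f\in C([0,T];L^2(\Omega))$, condition \eqref{init} follows. So $u$ is a weak solution of \eqref{pb}, and Theorem \ref{main} is proved. \qed

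\begin{thebibliography}{99}

\bibitem{An} C.~A.~Antonini, Schauder estimates for quasilinear parabolic equations with general Orlicz growth, arXiv:2610.27426 (2026).

\bibitem{BL} P.~Baroni, C.~Lindfors, The Cauchy--Dirichlet problem for a general class of parabolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 593--624.

\bibitem{BM} L.~Beck, G.~Mingione, Lipschitz bounds and nonuniform ellipticity, \emph{Comm. Pure Appl. Math.} 73 (2020), 944--1034.

\bibitem{BDM} V.~B\"ogelein, F.~Duzaar, P.~Marcellini, Parabolic equations with $p,q$-growth, \emph{J. Math. Pures Appl.} 100 (2013), 535--563.

\bibitem{Br} H.~Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{DF} C.~De Filippis, Gradient bounds for solutions to irregular parabolic equations with $(p,q)$-growth, \emph{Calc. Var. Partial Differential Equations} 59 (2020). We refer to the version arXiv:2004.01452.

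\bibitem{DB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{KM} T.~Kuusi, G.~Mingione, Potential estimates and gradient boundedness for nonlinear parabolic systems, \emph{Rev. Mat. Iberoam.} 28 (2012), 535--576.

\bibitem{LL} T.~Lacombe, X.~Lamy, On $C^1$ regularity for degenerate elliptic equations in the plane, arXiv:2407.00775 (2024).

\bibitem{M1} P.~Marcellini, Regularity of minimizers of integrals of the calculus of variations with nonstandard growth conditions, \emph{Arch. Rational Mech. Anal.} 105 (1989), 267--284.

\bibitem{M2} P.~Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{Oh} J.~Oh, Gradient regularity without gap conditions for parabolic double phase systems with coefficients depending only on time, arXiv:2611.13529 (2026).

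\bibitem{Ru} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.

\bibitem{Si} T.~Singer, Parabolic equations with $p,q$-growth: the subquadratic case, \emph{Q. J. Math.} 66 (2015), 707--742.

\bibitem{St} M.~Strunk, Boundary regularity for parabolic systems with nonstandard $(p,q)$-growth conditions in smooth convex domains, arXiv:2601.16546 (2026).

\bibitem{Ze} E.~Zeidler, \emph{Nonlinear Functional Analysis and its Applications II/B: Nonlinear Monotone Operators}, Springer, 1990.

\end{thebibliography}

\end{document}
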